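\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathbf{k}}

\begin{document}

\title{Cherednik algebras as fixed rings, up to an abelian kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a simple spherical rational Cherednik algebra $B$ be the fixed ring of a finite group $\Gamma$ acting on a domain. Tikaradze stated that $\Gamma$ is a quotient of the \'etale fundamental group of the smooth locus of the center of $B$ modulo a large prime. We show that this is false in general. We then give a short proof that it is true for the quotient of $\Gamma$ by an abelian normal subgroup, and describe two cases in which that subgroup is trivial.
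\end{abstract}

\maketitle

\section{Introduction and main results}

The inverse Galois problem for a simple $\C$-algebra $B$ asks which finite groups $\Gamma$ act on a domain $R$ with $R^\Gamma=B$. As in \cite{T1,T3}, it is understood throughout that $R$ is a $\C$-algebra and that $\Gamma$ acts faithfully by $\C$-algebra automorphisms. Tikaradze studied this problem by reduction modulo $p$, first for rings of differential operators \cite{T1} and then for the following algebras of Etingof and Ginzburg \cite{EG}.

Let $W\subset GL(\h)$ be a complex reflection group and let $c$ be a conjugation invariant function on its reflections. For a reflection $s$, choose $\alpha_s\in\h^*$ and $\alpha_s^\vee\in\h$ in the images of $s-1$, with $\langle\alpha_s,\alpha_s^\vee\rangle=2$. The rational Cherednik algebra $H_c$ is the quotient of $T(\h\oplus\h^*)\rtimes W$ by the relations
$$[x,x']=[y,y']=0,\qquad [y,x]=\langle x,y\rangle-\sum_s c(s)\langle\alpha_s,y\rangle\langle x,\alpha_s^\vee\rangle s$$
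for $x,x'\in\h^*$ and $y,y'\in\h$. Its spherical subalgebra is $B_c=eH_ce$, where $e=|W|^{-1}\sum_{w\in W}w$. In particular $B_0=D(\h)^W$.

Let $S\subset\C$ be a finitely generated ring over which $B=B_c$ is defined. A \emph{base change} will mean a homomorphism $S\to\kk$ to an algebraically closed field of characteristic $p>0$. We write $B_\kk$ for the resulting $\kk$-algebra and $U_\kk$ for the smooth locus of $\spec Z(B_\kk)$. The main theorem of \cite{T2} is the following assertion.

\begin{quote}
$(*)$ If $B_c=R^\Gamma$ is simple and $R$ is a domain, then $S$ can be chosen so that $\Gamma$ is a quotient of $\pi_1(U_\kk)$ for every base change $S\to\kk$.
\end{quote}

A version for the Azumaya locus appears in \cite{T3}.

\emph{We do not prove $(*)$ as stated, because it is false}: Theorem \ref{example} gives counterexamples. What we prove, under exactly the same hypotheses, is the following corrected statement.

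\begin{theorem}\label{main}
Let $B_c=R^\Gamma$ be simple, with $R$ a domain and $\Gamma$ finite. There are a finitely generated ring $S\subset\C$ containing the values of $c$, and a $\Gamma$-stable model $R_S$ of $R$, with the following property. For every base change $S\to\kk$, the kernel $N$ of the action of $\Gamma$ on $Z(R_S\otimes_S\kk)$ is abelian, and $\Gamma/N$ is a quotient of $\pi_1(U_\kk)$.
\end{theorem}

\begin{corollary}\label{cases}
Assertion $(*)$ holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\Gamma$ has no nontrivial abelian normal subgroup.
\item[(b)] $R$ has a $\Gamma$-stable nonnegative algebra filtration such that $\gr R$ is a finitely generated commutative domain.
\end{enumerate}
\end{corollary}

The subgroup $N$ cannot be left out of Theorem \ref{main}.

\begin{theorem}\label{example}
Let $m\geq1$. Let $W\subset GL_2(\C)$ be the dihedral reflection group of order $4m$, and let $\Gamma$ be the binary dihedral group of order $4m$. Then $B_0=D(\C^2)^W$ is simple and is the fixed ring of a faithful action of $\Gamma$ on a domain. However, $\Gamma$ is not a quotient of $\pi_1(U_\kk)$ for any base change of characteristic $p\nmid 2m$.
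\end{theorem}

Every finitely generated subring of $\C$ has base changes of all large characteristics, so this contradicts $(*)$. For $m=1$ we have $W=(\Z/2)^2$ and $\Gamma=\Z/4$. For $m=2$, $W$ is the Weyl group of type $B_2$ and $\Gamma$ is the quaternion group. Remark \ref{gap} locates the error in the earlier argument. We neither prove nor disprove the applications in \cite[Theorems 1.2, 1.3]{T2}; Theorem \ref{main} supplies the input for their proofs only for $\Gamma/N$.

The argument of \cite{T2} aims to show that the reduction of $R$ is a domain. It uses the Dunkl isomorphism, generic flatness and the main theorem of \cite{T1}, which in turn relies on Kashiwara's theorem and the Howlett--Isaacs theorem. Our proof of Theorem \ref{main} uses none of these. It rests on one inequality between degrees (Lemma \ref{key}), which shows that certain finite dimensional subalgebras of the reduction have degree bounded independently of $p$ and are therefore trivial. Applied to idempotents, this makes the covering connected. Applied to commutators, it makes $N$ abelian.

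Several ingredients come from earlier work. Lemma \ref{galois} and the use of the centralizer of an Azumaya algebra are taken from \cite{T1}, where degrees are also bounded by means of an integral equation, for a different purpose. Lemma \ref{small} is the classical Bertini--Noether argument. Finite commutator subgroups are a familiar tool for projective Schur algebras \cite{AS}, and the comparison of symbols in Corollary \ref{cases}(b) occurs in \cite{T3}. The groups $\Gamma$ in Theorem \ref{example} are mystic reflection groups, due to Kirkman--Kuzmanovich--Zhang \cite{KKZ} and Bazlov--Berenstein \cite{BB1}. Our isomorphism of fixed rings is the Weyl algebra analogue of one for skew polynomial rings \cite{BB2}; see also \cite{BBJM}.

\section{Proofs}

We first recall what is needed about $B=B_c$. Assume that $2|W|$ is invertible in $S$. The $S$-form $H_S$ of $H_c$ has a PBW basis, and $B_S=eH_Se$ is a finitely generated $S$-algebra and a direct summand of $H_S$. Put $\h$ and $\h^*$ in degree $1$ and $W$ in degree $0$. We denote the resulting filtration of $B$, $B_S$ or $B_\kk$ by $F_0\subset F_1\subset\cdots$. For any base change the following hold.

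\begin{enumerate}
\item[(B1)] $\gr B_\kk=\kk[\h\oplus\h^*]^W$ is a domain. The algebra $B_\kk$ is a finite module over its center $Z$, which is a finitely generated $\kk$-algebra (Etingof's appendix to \cite{BFG}; \cite[Theorem 3.1]{BC}). So if $K$ is the fraction field of $Z$, then $D=B_\kk\otimes_ZK$ is a division ring with center $K$.
\item[(B2)] $B_\kk$ is a maximal order (\cite[Theorem 3.1]{BC}, a case of \cite[Theorem 5.1.6]{MR}). In particular, a subring of $D$ that contains $B_\kk$ and is a finite right $B_\kk$-module equals $B_\kk$.
\item[(B3)] $B_\kk$ is Azumaya over $U_\kk$. Indeed, $H_\kk$ is Azumaya over the smooth locus of its center, which is identified with $Z$ \cite[Theorems 1.4, 3.3]{BC}, and a nonzero corner of an Azumaya algebra over a local ring is Azumaya.
\end{enumerate}

Until the end of the proof of Corollary \ref{cases}, $R$ and $\Gamma$ are as in Theorem \ref{main}. We put $\tr(r)=\sum_{g\in\Gamma}g(r)$.

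\begin{lemma}\label{galois}
There are finitely many $a_i,b_i\in R$ such that
\begin{equation}\label{one}
\sum_i a_i\,g(b_i)=\delta_{g,1}\qquad(g\in\Gamma).
\end{equation}
Consequently, for every $r\in R$,
\begin{equation}\label{two}
r=\sum_i a_i\tr(b_ir)=\sum_i\tr(ra_i)\,b_i .
\end{equation}
\end{lemma}

\begin{proof}
If $I$ is a nonzero ideal of the domain $R$, then the ideal $\bigcap_g g(I)$ is not nilpotent. By the Bergman--Isaacs theorem \cite[Theorem 1.7]{M} it contains a nonzero invariant. As $B$ is simple, it contains $1$. Thus $R$ is simple.

The center of $R$ is integral over $Z(R)^\Gamma\subset Z(B)=\C$, so it is $\C$. If $g\in\Gamma$ is conjugation by a unit $u$, then $u^{|\Gamma|}\in\C$. Since $R$ is a domain, $u\in\C$ and $g=1$. So $\Gamma$ is a group of outer automorphisms of a simple ring, and hence $R\rtimes\Gamma$ is simple \cite[Chapter 2]{M}. The ideal generated by $t=\sum_g g$ is $RtR$, so $1=\sum_i a_itb_i$ for some $a_i,b_i$. This is \eqref{one}. Expanding the traces gives \eqref{two}.
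\end{proof}

We now choose the model. Fix a finite $\Gamma$-stable set $\Sigma\subset R$ containing $1$, the $a_i$, the $b_i$, and generators of the $S$-algebra $B_S$. Choose $d$ and enlarge $S$ so that $|\Gamma|^{-1}\in S$ and so that $\tr(v)$ and $\tr(b_ivv')$ lie in $F_dB_S$ for all $v,v'\in\Sigma$. Let $V_S$ be the $S$-span of $\Sigma$. By \eqref{two},
\begin{equation}\label{three}
V_SV_S\subset V_SF_d .
\end{equation}
Hence $R_S=V_SB_S$ is the $S$-algebra generated by $\Sigma$. It is $\Gamma$-stable, and $R_S^\Gamma=\tr(R_S)=B_S$. Also $R_S\otimes_S\C=R$ by \eqref{two}.

For a base change, put $R_\kk=R_S\otimes_S\kk$ and let $V\subset R_\kk$ be the $\kk$-span of the image of $\Sigma$. Then $R_\kk^\Gamma=B_\kk$, and \eqref{one}--\eqref{three} hold in $R_\kk$. By \eqref{one}, $\Gamma$ acts faithfully on $R_\kk$. All of this remains true when $S$ is enlarged, with the same $\Sigma$ and $d$.

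\begin{lemma}\label{small}
After enlarging $S$, for every base change the product of two nonzero elements of $VF_d\subset R_\kk$ is nonzero.
\end{lemma}

\begin{proof}
Let $m_1,\dots,m_n$ span the $S$-module $V_SF_d$, and put $m(\xi)=\sum_j\xi_jm_j$. By \eqref{two}, an element $r$ of $R$ or $R_\kk$ is zero exactly when all PBW coordinates of all $\tr(b_ir)$ are zero. So, over $\C$ and over every $\kk$, the condition $m(\xi)=0$ is given by the same finitely many linear forms $\ell_\alpha(\xi)$ with coefficients in $S$. Likewise $m(\xi)m(\eta)=0$ is given by bilinear forms $q_\beta(\xi,\eta)$.

Since $R$ is a domain, the Nullstellensatz expresses a power of each $\ell_\alpha(\xi)\ell_{\alpha'}(\eta)$ as a $\C[\xi,\eta]$-linear combination of the $q_\beta$. Adjoin the coefficients of these identities to $S$. The identities then hold over every $\kk$.
\end{proof}

Fix this $S$ and a base change $S\to\kk$. By \eqref{two}, $R_\kk$ is finitely generated and projective over $B_\kk$ on both sides. It therefore embeds in the finite dimensional right $D$-space
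$$Q=R_\kk\otimes_{B_\kk}D .$$
Left multiplication by a nonzero element of $B_\kk$ is injective on $Q$, hence bijective. This is the right Ore condition, so $Q$ is the ring of fractions of $R_\kk$ with respect to $B_\kk\setminus\{0\}$. The group $\Gamma$ acts on $Q$, we have $Q^\Gamma=D$, and \eqref{two} holds in $Q$.

The ring $Q$ is right Artinian. Its radical $J$ is nilpotent and $\Gamma$-stable, so $\tr(J)\subset J\cap D=0$, and $J=0$ by \eqref{two}. Thus $Q$ is semisimple. It also satisfies a polynomial identity, because left multiplication embeds it in a matrix algebra over $K$.

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $\Delta$ be a normal subgroup of $\Gamma$, and let $E\subset Q^\Delta$ be a finite dimensional, $\Gamma$-stable, unital $\kk$-subalgebra. If $E$ commutes with $B_\kk$ and $EV^\Delta\subset V^\Delta E$, then $E=\kk$.
\end{lemma}

\begin{proof}
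Consider the finite dimensional subspace $P=\tr(VE)$ of $D$. Averaging over $\Delta$ gives $P=\tr(V^\Delta E)\subset V^\Delta E$. So by \eqref{three},
$$PP\subset V^\Delta V^\Delta E\subset VF_dE=VEF_d .$$
The map $\tr$ is right $D$-linear and restricts to multiplication by $|\Gamma|$ on $D$. Applying it, we get
\begin{equation}\label{four}
PP\subset PF_d .
\end{equation}
Since $P$ contains $1$ and generators of $B_\kk$, it follows that the algebra generated by $P$ is $PB_\kk$. By (B2), $P\subset B_\kk$.

Let $x\in P$ have maximal degree. As $\gr B_\kk$ is a domain, \eqref{four} gives
$$2\deg x=\deg x^2\leq\deg x+d .$$
Hence $P\subset F_d$, and then $E\subset VP\subset VF_d$ by \eqref{two}. By Lemma \ref{small}, $E$ is a finite dimensional domain over $\kk$, so $E=\kk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: idempotents.} For a normal subgroup $\Delta$ of $\Gamma$, the right Artinian ring $Q^\Delta$ has finitely many central idempotents. Lemma \ref{key} applies to their span, so the only ones are $0$ and $1$.

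Taking $\Delta=1$, we see that $Q$ is simple. So $R_\kk$ is a prime PI ring with quotient ring $Q$. By Posner's theorem \cite[Theorem 13.6.5]{MR}, $Q=R_\kk L$ is central simple over the fraction field $L$ of $Z(R_\kk)$. Thus $N$ is the kernel of the action of $\Gamma$ on $L$.

\emph{Step 2: $N$ is abelian.} Let $\widetilde N$ be the group of units of $Q$ that act by conjugation as elements of $\Gamma$. By the Skolem--Noether theorem, $\widetilde N/L^\times\cong N$. The center of $\widetilde N$ therefore has finite index, so $[\widetilde N,\widetilde N]$ is finite by Schur's theorem. This subgroup is $\Gamma$-stable, and each of its elements $u$ commutes with $B_\kk$ and satisfies $uV=Vu$. Lemma \ref{key} with $\Delta=1$ shows that its span is $\kk$. Hence $\widetilde N/L^\times$ is abelian.

\emph{Step 3: the covering.} Put $G=\Gamma/N$. This is the Galois group of $L$ over $L_0=L^\Gamma$, and it acts semilinearly on the $L$-algebra $Q^N$ with fixed ring $D$. By Galois descent,
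$$Q^N=L\otimes_{L_0}D .$$
So the centralizer of $B_\kk$ in $Q^N$ is $L\otimes_{L_0}K$. It is central in $Q^N$, and it is a finite product of fields because $L/L_0$ is finite and separable. By Step 1 it is a field.

It follows that the centralizer $C$ of $B_\kk$ in $R_\kk^N$ is a domain and is central in $R^N_\kk$. Moreover $C^G=Z$, and $C$ is a finite $Z$-module since $R_\kk$ is a finite right $Z$-module. Let $Y$ be the preimage of $U_\kk$ in $\spec C$. Then $Y$ is irreducible and $Y/G=U_\kk$.

\emph{Step 4: $G$ acts freely on $Y$.} Let $\mathfrak n\subset C$ be a closed point of $Y$, lying over $\mathfrak m\subset Z$. An algebra containing an Azumaya subalgebra is the tensor product of that subalgebra and its centralizer. So (B3) gives $(R_\kk^N)_{\mathfrak m}=(B_\kk)_{\mathfrak m}\otimes_{Z_{\mathfrak m}}C_{\mathfrak m}$, and therefore
$$R_\kk^N/\mathfrak nR_\kk^N\cong B_\kk/\mathfrak mB_\kk\neq0 .$$
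If $g\in\Gamma$ preserves $\mathfrak n$, it acts trivially on this quotient, which is the image of $B_\kk$. Let $\bar a_i,\bar b_i\in R_\kk^N$ be the averages of $a_i,b_i$ over $N$. By \eqref{one},
$$\sum_i\bar a_i\bar b_i=|N|^{-1},\qquad \sum_i\bar a_i\,g(\bar b_i)=0\quad\text{if }g\notin N .$$
The two sums have the same image in the quotient, so $g\in N$.

All inertia groups are thus trivial, and $Y\to U_\kk$ is a connected \'etale Galois covering with group $G$ \cite[V.2]{SGA}. Hence $G$ is a quotient of $\pi_1(U_\kk)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cases}]
Case (a) is immediate. In case (b), choose finitely many $r_j\in R$ whose symbols generate $\gr R$, and give $r_j$ the weight $\deg r_j$. For $S$ large, the $r_j$ generate $R_S$, the filtration they define is $\Gamma$-stable, and $\gr R_S$ is commutative. By generic freeness we may assume that $\gr R_S$ is flat over $S$, so that its formation commutes with base change. Its fiber over $\C$ is the domain $\gr R$. After localizing $S$ again, every $\gr R_\kk$ is a domain \cite[9.7.7]{EGA}.

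Let $g\in N$. By Steps 1 and 2 there is a nonzero $u\in R_\kk$ with $ur=g(r)u$ for all $r\in R_\kk$. Comparing symbols, we see that $g$ acts trivially on $\gr R_\kk$. Its order is prime to $p$, so it acts trivially on $R_\kk$, and $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $A=\C\langle x,y\rangle/([y,x]-1)$ be the Weyl algebra, graded by parity $|\cdot|\in\{0,1\}$ with $x,y$ odd. Let $R$ be the vector space $A\otimes A$ with the product
$$(a\otimes b)(a'\otimes b')=(-1)^{|b||a'|}\,aa'\otimes bb' .$$
Write $a_1=a\otimes1$ and $a_2=1\otimes a$. Then $R$ is generated by two Weyl pairs $x_1,y_1$ and $x_2,y_2$, where each member of the first pair anticommutes with each member of the second. For the degree filtration, $\gr R$ is a skew polynomial ring in four variables. So $R$ is a domain.

Let $\zeta$ be a primitive $2m$-th root of unity. The formulas
\begin{align*}
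\rho&:(x_1,y_1,x_2,y_2)\mapsto(\zeta x_1,\ \zeta^{-1}y_1,\ \zeta^{-1}x_2,\ \zeta y_2),\\
\sigma&:(x_1,y_1,x_2,y_2)\mapsto(x_2,\ y_2,\ -x_1,\ -y_1)
\end{align*}
preserve the relations of $R$. They satisfy $\sigma^2=\rho^m$ and $\sigma\rho\sigma^{-1}=\rho^{-1}$, and generate the binary dihedral group $\Gamma$ of order $4m$.

The formula for $\rho$ also defines an automorphism of the ordinary tensor product $A^{\otimes2}=D(\C^2)$. Together with the flip $s$, it generates the dihedral group $W$, which is generated by the reflections $s$ and $\rho s$. The simple algebra $A^{\otimes 2}$ has only scalar units, so $W$ acts by outer automorphisms and $B_0=(A^{\otimes2})^W$ is simple \cite[Chapter 2]{M}.

In both algebras, the fixed ring of $\rho^m$ is spanned by the tensors $a\otimes b$ with $|a|=|b|$. Define a linear bijection
$$\varphi:(A^{\otimes2})^{\rho^m}\to R^{\rho^m},\qquad\varphi(a\otimes b)=(\sqrt{-1})^{|a|}\,a_1b_2 .$$
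It is multiplicative, because
$$(\sqrt{-1})^{|a|}(\sqrt{-1})^{|a'|}(-1)^{|a||a'|}=(\sqrt{-1})^{|aa'|} .$$
It commutes with $\rho$. Also $\sigma\varphi=\varphi s$, since for $|a|=|b|$ we have
$$\sigma(a_1b_2)=(-1)^{|b|}a_2b_1=(-1)^{|b|+|a||b|}b_1a_2=b_1a_2 .$$
Therefore $\varphi$ restricts to an isomorphism $B_0\cong R^\Gamma$.

Now take a base change with $p\nmid2m$. The center of $A_\kk^{\otimes2}$ is $\kk[x_1^p,y_1^p,x_2^p,y_2^p]=\kk[X]$, where $X=\mathbb A^4_\kk$, and $W$ acts on $X$ faithfully and linearly. By Galois descent, $A_\kk^{\otimes2}\otimes_{\kk[X]}\kk(X)$ is generated by $B_\kk=(A_\kk^{\otimes2})^W$ and $\kk(X)$. Hence $Z(B_\kk)=\kk[X]^W$.

Let $X^\circ\subset X$ be the locus where $W$ acts freely. A reflection of $\C^2$ fixes a plane in $X$, and any other nontrivial element fixes only the origin. So $X\setminus X^\circ$ has codimension $2$, and $\pi_1(X^\circ)=\pi_1(\mathbb A^4_\kk)$ by purity \cite[X.3.3]{SGA}. This group has no nontrivial finite quotient of order prime to $p$ \cite[XIII.2.12, 4.6]{SGA}. The exact sequence
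$$1\to\pi_1(X^\circ)\to\pi_1(X^\circ/W)\to W\to1$$
then shows that every finite quotient of $\pi_1(X^\circ/W)$ of order prime to $p$ is a quotient of $W$. The same holds for $\pi_1(U_\kk)$, because $X^\circ/W$ is a dense open subset of the normal variety $U_\kk$.

If $\Gamma$ were a quotient of $\pi_1(U_\kk)$, then $\Gamma\cong W$, since both groups have order $4m$. But $\Gamma$ has only one element of order $2$, while $W$ has at least three.
\end{proof}

The last two paragraphs apply to any open subset of $X/W$ containing $X^\circ/W$. So using the Azumaya locus in place of $U_\kk$ does not rescue $(*)$.

\begin{remark}\label{gap}
Following \cite[Proposition 1]{T1}, the proof in \cite{T2} asserts that over the Azumaya locus $R_\kk$ is generated by $B_\kk$ and $Z(R_\kk)$. This would make $Z(B_\kk)$ central in $R_\kk$. In the example above, $z=x_1^px_2^p$ is central in $B_\kk$ but anticommutes with all four generators of $R_\kk$. Morita equivalence does identify $Z(B_\kk)$ with the center of $R_\kk\rtimes\Gamma$, but it sends $z$ to $z\sigma^2$, which is not in $R_\kk$. In the notation of Theorem \ref{main}, $\sigma^2\in N$.

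The proof in \cite{T2} also invokes \cite[Theorem 1]{T1}, according to which a domain with fixed ring $D(X)$ is itself of the form $D(Y)$. That statement fails as well. Invert $x_1$ and $x_2$ in the algebra $R$ above, and let $(\Z/2)^2$ act by the two parities. The fixed ring is the ring of differential operators on the torus with coordinates $x_1^2,x_2^2$. But the units $x_1,x_2$ anticommute, whereas the units of $D(Y)$ are functions and commute. We have not used either of these two results of \cite{T1}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main} uses Cherednik algebras only through a filtered model over $S$ and the properties (B1)--(B3). Let $B$ be any simple $\C$-algebra with a nonnegative filtration by finite dimensional subspaces, such that $\gr B$ is a finitely generated commutative normal domain and the reductions $B_\kk$ are finite over their centers. For $S$ large, $B_S$ is free and each $\gr B_\kk$ is a normal domain, so (B2) holds by \cite[Theorem 5.1.6]{MR}. The same proof then gives Theorem \ref{main} for $B$, with $U_\kk$ replaced by the Azumaya locus. For such $B$, this is a corrected form of the expectation in the closing remark of \cite{T2}.
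\end{remark}

\end{document}
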